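\documentclass[12pt, a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\condI}{{\rm(I)}}
\newcommand{\condU}{{\rm(U)}}
\newcommand{\condT}{{\rm(T)}}
\newcommand{\condD}{{\rm(D)}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title[A local-global principle for approximation]{A local-global principle for approximation on spaces of localities}
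\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anscombe, Dittmann and Fehm proved an approximation theorem for compact sets of possibly dependent valuations and orderings of a field. It assumes a polynomial without approximate zeros and a sufficient compatibility condition on the data. We replace the first hypothesis by a Pr\"ufer condition, which we show to be necessary, and the second by solvability at pairs of localities.

For valuations, and for orderings with distinct real places, this gives an exact criterion for solvability. For arbitrary orderings and complex absolute values it gives a criterion that is exact up to a factor $1+\varepsilon$, and this factor cannot be removed.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is a field, $x_1,\dots,x_n\in K$ and $z_1,\dots,z_n\in K^\times$. A \emph{locality} of $K$ is a Krull valuation, an ordering or an absolute value. We write all of them multiplicatively as $|\cdot|_v$, and call the valuations \emph{finite} and the other localities \emph{infinite}. Given sets of localities $S_1,\dots,S_n$ with union $S$, and symbols $\prec_i\ \in\{\leq,<\}$, the \emph{approximation problem} asks for $x\in K$ with
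\begin{equation}\label{eq:A}
 |x-x_i|_v\prec_i|z_i|_v\quad\text{for all }v\in S_i\text{ and }i=1,\dots,n.
\end{equation}
Each pair $(i,v)$ contributes one \emph{condition}. Finite sets $S$ are the subject of the classical theorems of Artin--Whaples \cite{AW} and Ribenboim \cite{Ribenboim}, and of their extensions by Brown \cite{Brown} and Gr\"ater \cite{Graeter}. For infinite $S$ we follow \cite{ADF} in sorting the hypotheses into uniformity \condU, topology \condT{} and independence \condI. Unless stated otherwise, the second of these is:
\begin{enumerate}
\item[\condT] Each $S_i$ is compact, in the Zariski topology if $\prec_i$ is $\leq$, and in its Hochster dual if $\prec_i$ is $<$.
\end{enumerate}
The \emph{holomorphy ring} $H_S$ consists of the $x\in K$ that are integral at all finite $v\in S$ and bounded by one natural number at all infinite $v\in S$. The two results closest to ours are the following.

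\begin{theorem}[Ershov 2001\footnote{See \cite[Proposition 2.6.2]{Ershov}, in the formulation of \cite[Section 5.7]{ADF}.}]\label{thm:Ershov}
Let $S_1,\dots,S_n$ be disjoint sets of nontrivial valuations satisfying \condT, and let all inequalities be weak.
\begin{enumerate}
\item[\condU] Suppose that $H_S$ is a Pr\"ufer domain with quotient field $K$.
\item[\condI] Suppose that distinct elements of $S$ are independent.
\end{enumerate}
Then \eqref{eq:A} is solvable.
\end{theorem}

\begin{theorem}[Anscombe--Dittmann--Fehm 2020\footnote{This is the main theorem \cite[Theorem 4.6]{ADF}. In \cite[Theorem 6.4]{ADF}, part (ii) of Assumption \ref{ass:f} is allowed to fail on those $S_i$ that are finite sets.}]\label{thm:ADF}
Let $S_1,\dots,S_n$ satisfy \condT, let $t\in K^\times$, and let the inequalities be all weak or all strict.
\begin{enumerate}
\item[\condU] Suppose that some polynomial satisfies Assumption \ref{ass:f} for $S$ and $t$.
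\item[\condI] Suppose that for $i\neq j$, $v\in S_i$ and $w\in S_j$, the finest common coarsening $u$ of $v$ and $w$ satisfies $|t|_u=1$ and $|x_i-x_j|_u\leq|z_i|_u=|z_j|_u$. Suppose also that $v$ and $w$ are strongly incomparable if both are orderings or the inequalities are strict.
\end{enumerate}
Then \eqref{eq:A} is solvable.
\end{theorem}

Neither theorem contains the other. Hypothesis \ref{thm:ADF}\condU{} already fails for the set of all $p$-adic valuations of $\Q$, and it excludes complex absolute values, of which \cite[Theorem 6.4]{ADF} admits finitely many. Hypothesis \ref{thm:ADF}\condI{} is not necessary for solvability. The possibility of relaxing it is raised in \cite[Remark 4.9]{ADF}, where the most obvious relaxation is refuted.

The best one could hope for is a local-global principle: \eqref{eq:A} is solvable as soon as it is solvable at any two localities. This paper determines to what extent that is true. Our main result, Theorem \ref{thm:main}, says that if $S$ is ``Pr\"ufer up to a factor $\Delta$'', then the principle holds with the radii enlarged by $\Delta^{4n}$. It applies to all kinds of localities and to overlapping sets $S_i$. It contains Theorems \ref{thm:Ershov} and \ref{thm:ADF} as well as \cite[Theorem 6.4]{ADF}. Here are three consequences in which the enlargement disappears or becomes arbitrarily small.

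\begin{theorem}\label{thm:intro_val}
Let $S_1,\dots,S_n$ be sets of valuations satisfying \condT.
\begin{enumerate}
\item[\condU] Suppose that $H_S$ is a Pr\"ufer domain with quotient field $K$.
\end{enumerate}
Then \eqref{eq:A} is solvable if and only if any two of its conditions have a common solution. For weak inequalities this means that for all $v\in S_i$ and $w\in S_j$, with finest common coarsening $u$,
$$
 |x_i-x_j|_v\leq|z_i|_v\quad\text{or}\quad|x_i-x_j|_w\leq|z_j|_w\quad\text{or}\quad|x_i-x_j|_u\leq|z_i|_u=|z_j|_u.
$$
\end{theorem}

\begin{theorem}\label{thm:intro_eps}
Let $S_1,\dots,S_n$ satisfy \condT, and let the complex absolute values in $S$ form a Zariski compact set.
\begin{enumerate}
\item[\condU] Suppose that $H_S$ is a Pr\"ufer domain with quotient field $K$, and that some $\tau\in H_S$ has $|2\tau-1|_v\leq\frac12$ for all infinite $v\in S$.
\item[\condI] Suppose that any three conditions have a common solution. If $S$ contains no complex absolute value, two conditions suffice.
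\end{enumerate}
Then for every rational $\varepsilon>0$, the problem \eqref{eq:A} becomes solvable when the radii at the infinite localities are multiplied by $1+\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm:intro_exact}
Let $S_1,\dots,S_n$ be sets of valuations and orderings that are compact in the constructible topology.
\begin{enumerate}
\item[\condU] Suppose that \ref{thm:intro_eps}\condU{} holds.
\item[\condI] Suppose that distinct orderings in $S$ are strongly incomparable, that is, have distinct real places.
\end{enumerate}
Then \eqref{eq:A} is solvable if and only if for all $v,w\in S$ the conditions at $v$ and $w$ have a common solution.
\end{theorem}

For sets of orderings, \ref{thm:intro_eps}\condU{} holds automatically. In all three theorems \condU{} is optimal: if $S$ is compact in the constructible topology and the conclusion holds for all problems on $S$, then \condU{} holds. Without \ref{thm:intro_exact}\condI{} the exact principle is false, even if one assumes solvability on every finite set of localities (Example \ref{ex:fan}).

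Theorem \ref{thm:intro_val} is a compact version of the Chinese remainder theorem for Pr\"ufer domains. It does not imply Theorem \ref{thm:ADF} even for valuations, because \ref{thm:ADF}\condU{} does not force $H_S$ to be Pr\"ufer (Example \ref{ex:loss}). This is the reason for the factor $\Delta$.

Sections \ref{sec:loc} and \ref{sec:U} introduce the notation and the Pr\"ufer condition. The main theorem and its converse are proved in Section \ref{sec:main}. Section \ref{sec:sharp} removes the loss at the infinite localities. Section \ref{sec:ex} recovers the full strong approximation theorem for global fields and gives the counterexamples.

\section{Localities and gauges}\label{sec:loc}

We take the basic notions from \cite[Section 2]{ADF}. For an ordering $v$ we put $|x|_v=\max(x,-x)$. Archimedean absolute values are normalized to extend the usual one on $\Q$, and are called \emph{complex} if they do not come from an ordering. In every case $|\cdot|_v$ takes values in an ordered abelian group with $0$ adjoined, and
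\begin{equation}\label{eq:triangle}
 |x+y|_v\leq\kappa_v\max(|x|_v,|y|_v),\qquad\text{where }\kappa_v=\max(1,|2|_v).
\end{equation}
Thus $\kappa_v$ is $1$ for finite $v$ and $2$ for infinite $v$. We often drop the subscript and say that an inequality holds \emph{on} a set of localities. Let $\OO_v=\{x:|x|_v\leq1\}$ and $\MM_v=\{x:|x|_v<1\}$. The residue field of a valuation $v$ is $Kv$.

The sets $\{v:|x|_v\leq1\}$, $x\in K$, generate the \emph{Zariski topology}, and the sets $\{v:|x|_v<1\}$ generate its \emph{Hochster dual}. Together they generate the \emph{constructible topology}, which is Hausdorff and has a basis of clopen sets. Compact spaces need not be Hausdorff.

A locality $u$ \emph{coarsens} $v$ if $\OO_v\subseteq\OO_u$. Any $v,w$ have a finest common coarsening $v\vee w$, which is a valuation unless $v=w$ is infinite. They are \emph{strongly incomparable} if they are incomparable and induce distinct localities on the residue field of $v\vee w$; the induced localities are then nontrivial and independent. Two localities that are not both orderings are either comparable or strongly incomparable.

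The first lemma is the case of two localities in \cite[Proposition 6.2]{ADF}.

\begin{lemma}\label{lem:two}
Suppose that $u=v\vee w$ is a valuation and $|x_1-x_2|_u\leq|z_1|_u=|z_2|_u$. If $v$ and $w$ are strongly incomparable, then some $x\in K$ has $|x-x_1|_v<|z_1|_v$ and $|x-x_2|_w<|z_2|_w$. If they are comparable, the same holds with weak inequalities.
\end{lemma}

\begin{proof}
In the comparable case $x_1$ or $x_2$ will do. Otherwise reduce to $x_1=0$ and $z_1=1$ by an affine substitution. Solve the induced problem in $Ku$ by weak approximation for independent localities \cite[Theorem 2.8]{ADF}, and lift the solution.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $v,w$ be valuations and $u=v\vee w$. The conditions $|x-x_1|_v\prec_1|z_1|_v$ and $|x-x_2|_w\prec_2|z_2|_w$ have a common solution if and only if either $x_1$ or $x_2$ is one, or $v,w$ are incomparable and $|x_1-x_2|_u\leq|z_1|_u=|z_2|_u$.
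\end{lemma}

\begin{proof}
The conditions define cosets $x_1+B_1$ and $x_2+B_2$ of an $\OO_v$-module and an $\OO_w$-module. These meet if and only if $x_1-x_2\in B_1+B_2$. If $B_1$ and $B_2$ are nested, this says that $x_1$ or $x_2$ is a solution. They are nested if $v$ and $w$ are comparable. Since $z_i\MM_u\subseteq B_i\subseteq z_i\OO_u$, they are also nested if $|z_1|_u\neq|z_2|_u$. In the remaining case $B_1+B_2=z_1\OO_u$ by Lemma \ref{lem:two}.
\end{proof}

A \emph{gauge} is a function of the form
$$
 \Delta:v\longmapsto\Delta_v=\max_{y\in T}|y|_v,
$$
where $T$ is a finite subset of $K$ containing $1$ and $2$. Gauges satisfy $\Delta\geq\kappa\geq1$, and products of gauges are gauges. A gauge is \emph{integral} if $T$ consists of integers. In that case $\Delta$ is $1$ on the finite localities and a constant natural number on the infinite ones.

\section{A Pr\"ufer condition on a set of localities}\label{sec:U}

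In this section $S$ is any set of localities of $K$.

\begin{definition}\label{def:P}
Let $\Delta$ be a gauge. An element $e\in K$ \emph{splits} $a\in K^\times$ on $S$ up to $\Delta$ if
$$
 |e|\leq\Delta\min(1,|a|)\quad\text{and}\quad|1-e|\leq\Delta\min(1,|a|^{-1})\qquad\text{on }S.
$$
We call $S$ \emph{$\Delta$-Pr\"ufer} if every $a\in K^\times$ can be split on $S$ up to $\Delta$, and \emph{Pr\"ufer} if this holds for some integral gauge $\Delta$.
\end{definition}

The name comes from the following well-known fact.

\begin{lemma}\label{lem:ring}
A subring $H$ of $K$ is a Pr\"ufer domain with quotient field $K$ if and only if for each $a\in K^\times$ there is $e\in H\cap aH$ with $1-e\in H\cap a^{-1}H$.
\end{lemma}

\begin{proof}
The ideal $(H\cap aH)+(H\cap a^{-1}H)$ lies in a prime $\mathfrak p$ exactly when neither $a^{-1}$ nor $a$ belongs to $H_{\mathfrak p}$.
\end{proof}

\begin{example}\label{ex:P}
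\begin{enumerate}
\item By Lemma \ref{lem:ring}, a set $S$ of valuations is Pr\"ufer if and only if $H_S$ is a Pr\"ufer domain with quotient field $K$. See \cite{Olberding} for many criteria.
\item Every set of orderings is Pr\"ufer: take $e=a^2/(a^2+1)$.
\item Let $K$ have characteristic $0$, let $q>1$ be a squarefree integer and $r\geq1$. Let $S$ consist of all orderings and all valuations whose maximal ideal has a generator $\pi$ with $|\pi|^r\leq|q|<1$. Then $S$ is Pr\"ufer: take $e=a^{2r}/(a^{2r}+q)$.
\end{enumerate}
\end{example}

We now compare Definition \ref{def:P} with \cite[Assumption 3.1]{ADF}, which reads as follows in our notation. Here $t\in K^\times$ and $\delta_v=|t|_v^{-1}$.

\begin{assumption}\label{ass:f}
The polynomial $f\in K[X]$ has degree $d\geq2$ and leading coefficient $\ell$, and for all $x\in K$ we have on $S$:
\begin{enumerate}
\item[(i)] if $|x|\leq1$, then $|f(x)|\leq1$;
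\item[(ii)] if $|x|\leq1$, then $|f(x)|\geq\delta^{-1}$;
\item[(iii)] if $|x|>1$, then $\delta^{-1}|x|^d\leq|f(x)|\leq|x|^d$ and $|f(x)-\ell x^d|\leq|x|^{d-1}$;
\item[(iv)] $\kappa\leq\delta$.
\end{enumerate}
\end{assumption}

By (iv), $\delta$ agrees with a gauge on $S$. Moreover (iii) implies $|\ell|\leq1$, see \cite[Remark 3.2]{ADF}. The use of such polynomials to produce Pr\"ufer domains goes back to Dress, Gilmer and Roquette; see \cite{Roquette} and \cite[Section 1]{Olberding}.

\begin{proposition}\label{prop:f}
Under Assumption \ref{ass:f}, the element $E(a)=\ell a^d/f(a)$ splits $a$ on $S\neq\emptyset$ up to $\delta^2$. Hence $S$ is $\delta^2$-Pr\"ufer.
\end{proposition}

\begin{proof}
By (ii) and (iii), $f$ has no zero in $K$. Where $|a|\leq1$, (ii) gives $|E(a)|\leq\delta|a|$, and so $|1-E(a)|\leq\kappa\delta\leq\delta^2$. Where $|a|>1$, (iii) gives $|E(a)|\leq\delta$ and $|1-E(a)|\leq\delta|a|^{-1}$.
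\end{proof}

The next proposition is needed only to show that our main theorem also covers the exceptional localities of \cite[Section 6]{ADF}.

\begin{proposition}\label{prop:exc}
Suppose that {\rm(i)}, {\rm(iii)} and {\rm(iv)} hold on $S$, and that {\rm(ii)} holds outside a finite set $F\subseteq S$. Then $S$ is $\delta^k$-Pr\"ufer for some $k$ depending only on $d$ and $\#F$.
\end{proposition}

\begin{proof}
We may discard the trivial valuation and assume $F\neq\emptyset$. Write $\alpha\lesssim\beta$ if $\alpha\leq\delta^k\beta$ for some $k$ depending only on $d$ and $\#F$. All splittings below are up to such a power of $\delta$. The set $F_0=\{v\in F:\delta_v=1\}$ consists of valuations.

We use the following construction twice. Given $y\in K^\times$, put $b=t^jy$ and $c=b(b^s-1)$, where $j\geq0$ is bounded in terms of $d$ and $\#F$, and $s\geq1$ is arbitrary. By \eqref{eq:triangle}, we have $|c|\leq\delta|b|$ where $|b|\leq1$, and $|c|\geq|b|$ where $|b|>\delta$. Hence, uniformly in $s$,
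\begin{equation}\label{eq:c}
 \min(1,|c|)\lesssim\min(1,|y|)\quad\text{and}\quad\max(1,|y|)\lesssim\max(1,|c|)\qquad\text{on }S.
\end{equation}
Given finite sets $Z_v\subseteq Kv$ for $v\in F_0$, we choose $s$ such that
\begin{equation}\label{eq:avoid}
 \text{if $v\in F_0$ and $|c|_v=1$, then $Kv$ is infinite and $\bar c\notin Z_v$.}
\end{equation}
To see that this is possible, note that $|c|_v=1$ forces $|b|_v=1$. If the residue $\bar b$ is a root of unity, then $|c|_v<1$ whenever its order divides $s$. If not, then $Kv$ is infinite and the elements $\bar b(\bar b^s-1)$ are pairwise distinct, so only finitely many $s$ are excluded.

Let $a\in K^\times$. First take $y=a$ and $Z_v=\{-1\}$. Choose $j\leq4\#F$ such that $|b|\leq\delta^{-2}$ or $|b|\geq\delta^2$ at each $v\in F\setminus F_0$; each such $v$ excludes at most four values of $j$. Then $\max(1,|c|)\leq\delta|1+c|$ on $F$. By \eqref{eq:c}, an element that splits $c$ also splits $a$, and if $c=0$ then $0$ splits $a$. Replacing $a$ by $c$, we may therefore assume that $m:=\max(1,|a|)\leq\delta|1+a|$ on $F$. Now $e_1=a/(1+a)$ splits $a$ on $F$, and we are done if $S=F$.

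Otherwise $e_0=E(a)$ splits $a$ on $S\setminus F$. Put $\rho=|a|/m^2=\min(|a|,|a|^{-1})$ and $y=f(a)/(1+a)^d$. By (i) and (iii),
$$
 |e_1-e_0|=\frac{|a|\,|f(a)-\ell a^d-\ell a^{d-1}|}{|1+a|\,|f(a)|}\lesssim\rho\cdot\frac{m}{|1+a|}\cdot\frac{m^d}{|f(a)|}.
$$
Both fractions on the right are $\gtrsim1$ on $S$. The first is $\lesssim1$ on $F$ and the second is $\lesssim1$ on $S\setminus F$. Therefore
\begin{equation}\label{eq:diff}
 |e_1-e_0|\lesssim\rho|y|\ \text{ on }S\setminus F,\qquad|e_1-e_0|\lesssim\rho|y|^{-1}\text{ and }|y|\lesssim1\ \text{ on }F.
\end{equation}
Apply the construction to this $y$, with $j$ such that $|b|\leq\delta^{-2}$ on $F$. Then $|c|\leq\delta^{-1}$ on $F$. If $v\in F_0$ has infinite residue field, then $f\in\OO_v[X]$ by (i) and Lagrange interpolation, and $|\ell|_v=1$ by (iii). For such $v$ let $Z_v$ consist of the inverses of the nonzero roots of the reduction of $f$; for the other $v\in F_0$ let $Z_v=\emptyset$.

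Put $g=E(c^{-1})$, or $g=1$ if $c=0$. On $S\setminus F$ we have $|g|\lesssim\max(1,|c|)^{-1}\lesssim|y|^{-1}$. On $F$ we have $|1-g|\leq\delta|c|\lesssim|y|$, by (iii) if $|c|<1$, and by \eqref{eq:avoid} if $|c|=1$. So by \eqref{eq:diff}, the element $e=e_0+g(e_1-e_0)$ satisfies $|e-e_0|\lesssim\rho$ on $S\setminus F$ and $|e-e_1|\lesssim\rho$ on $F$. Hence $e$ splits $a$ on $S$.
\end{proof}

\section{The approximation theorem}\label{sec:main}

Hypothesis \condT{} is used only through the following observation.

\begin{lemma}\label{lem:finite}
Suppose that \condT{} holds and that any $r$ conditions of \eqref{eq:A}, not necessarily distinct, have a common solution. Then there is a finite set $Y\subseteq K$ in which any $r$ conditions have a common solution.
\end{lemma}

\begin{proof}
The disjoint union $X$ of the $S_i$ is compact, and the set $U_y\subseteq X$ of conditions satisfied by $y\in K$ is open. The sets $U_y^r$ cover the compact space $X^r$.
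\end{proof}

In the next two lemmas, $S$ is a $\Delta$-Pr\"ufer set. We begin with $n=2$. As in \cite[Lemma 4.2]{ADF}, we pass to finite unions first on one side and then on the other. The essential point is that the loss does not depend on the size of $Y$: after each step it is absorbed by squaring and splitting.

\begin{lemma}\label{lem:n2}
Let $S_1,S_2\subseteq S$. Suppose that for all $v\in S_1$ and $w\in S_2$ the conditions $(1,v)$ and $(2,w)$ have a common solution in a fixed finite set $Y$. Then some $x\in K$ satisfies $|x-x_i|\prec_i\Delta^8|z_i|$ on $S_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
The case $x_1=x_2$ is trivial, so after an affine substitution $x_1=0$ and $x_2=1$. Let $S_i'$ be the set of $v\in S_i$ at which $\Delta^{-7}\prec_i|z_i|$ fails. On $S_i'$, the relation $\gamma\prec_i|z_i|$ implies $\gamma<\Delta^{-7}$. For $A\subseteq S_1'$ and $B\subseteq S_2'$, say that $e\in K$ \emph{separates} $(A,B)$ if
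$$
 |e|,|1-e|\leq\Delta\text{ on }S,\qquad|e|\prec_1|z_1|\text{ on }A,\qquad|1-e|\prec_2|z_2|\text{ on }B.
$$

We claim that $(A,B)$ can be separated as soon as some $y\in K$ satisfies
\begin{equation}\label{eq:weak}
 |y|\prec_1\Delta^2|z_1|\text{ on }A,\qquad|1-y|\prec_2\Delta^2|z_2|\text{ on }B.
\end{equation}
If $A$ or $B$ is empty, take $e=1$ or $e=0$ respectively. Otherwise $y\neq0,1$, because $|y|<\Delta^{-5}$ on $A$ and $|1-y|<\Delta^{-5}$ on $B$. Let $e$ split $y^2/(1-y)^2$. On $A$ we have $1\leq\Delta\max(|y|,|1-y|)$ and $\Delta|y|<1$, so $|1-y|\geq\Delta^{-1}$. Thus
$$
 |e|\leq\Delta^3|y|^2\leq\Delta^{-2}|y|\prec_1|z_1|\qquad\text{on }A.
$$
The estimate for $1-e$ on $B$ is symmetric, and the claim follows.

If $e$ separates $(A,B)$ and $e'$ separates $(A',B)$, then $y=ee'$ satisfies \eqref{eq:weak} for $(A\cup A',B)$, since $1-y=(1-e)+e(1-e')$. So the pairs that can be separated are closed under finite unions in the first entry, and by symmetry in the second.

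Partition each $S_i'$ into finitely many classes according to which $y\in Y$ satisfy the condition $(i,v)$. For every pair of classes some $y\in Y$ satisfies \eqref{eq:weak}. Hence some $e$ separates $(S_1',S_2')$. On $S_i\setminus S_i'$ we have $|e-x_i|\leq\Delta\prec_i\Delta^8|z_i|$, so $x=e$ is as required.
\end{proof}

To go from two sets to $n$ sets we use the majority argument of Baker and Pixley \cite{BP}, with the following approximate majority operation.

\begin{lemma}\label{lem:median}
For $y_1,y_2,y_3\in K$ there is $y\in K$ such that for all $c\in K$ and all $j\neq k$,
$$
 |y-c|\leq\Delta^4\max(|y_j-c|,|y_k-c|)\qquad\text{on }S.
$$
\end{lemma}

\begin{proof}
If two of the $y_j$ coincide, let $y$ be their common value. Otherwise let $e$ split $(y_2-y_3)/(y_1-y_3)$ and put $y=ey_1+(1-e)y_2$. The identity $y-c=e(y_1-c)+(1-e)(y_2-c)$ settles the pair $\{1,2\}$. For $c=y_3$ it gives
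$$
 |y-y_3|\leq\Delta^2\min(|y_1-y_3|,|y_2-y_3|).
$$
Two applications of \eqref{eq:triangle} now settle the pairs $\{1,3\}$ and $\{2,3\}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S_1,\dots,S_n$ be sets of localities of $K$ and let $\Delta$ be a gauge.
\begin{enumerate}
\item[\condU] Suppose that $S_1\cup\dots\cup S_n$ is $\Delta$-Pr\"ufer.
\item[\condT] Suppose that $S_i$ is Zariski compact if $\prec_i$ is $\leq$, and compact in the Hochster dual if $\prec_i$ is $<$.
\item[\condI] Suppose that any two conditions of \eqref{eq:A} have a common solution.
\end{enumerate}
Then some $x\in K$ satisfies
$$
 |x-x_i|_v\prec_i\Delta_v^{4n}|z_i|_v\quad\text{for all }v\in S_i\text{ and }i=1,\dots,n.
$$
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, and the case $n=2$ follows from Lemmas \ref{lem:finite} and \ref{lem:n2}. Let $n\geq3$. By induction there are $y_1,y_2,y_3$ with $|y_j-x_i|\prec_i\Delta^{4(n-1)}|z_i|$ on $S_i$ for all $i\neq j$. For each $i$, at least two of the $y_j$ satisfy this inequality on $S_i$. So the element given by Lemma \ref{lem:median} is as required.
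\end{proof}

For the converse we attach to each $a\in K^\times$ a test problem on $S$:
\begin{equation}\label{eq:test}
 |x|\leq\kappa^2|a|\ \text{ where }|a|\leq1,\qquad|x-1|\leq\kappa^2|a|^{-1}\ \text{ where }|a|>1.
\end{equation}
Separating finite from infinite localities, we see that it has the form \eqref{eq:A} with at most four disjoint sets, each clopen in $S$ in the constructible topology. A solution of \eqref{eq:test} with the radii multiplied by a gauge $\Delta$ splits $a$ up to $\kappa^3\Delta$.

\begin{lemma}\label{lem:test}
Any three conditions of \eqref{eq:test} are solved by one of
$$
 0,\qquad1,\qquad\frac{a}{1+a},\qquad\frac{a^2}{1+a+a^2}.
$$
\end{lemma}

\begin{proof}
Call $v$ \emph{small} if $|a|<\kappa^{-2}$ and \emph{large} if $|a|>\kappa^2$. The element $0$ works unless $v$ is large, and $1$ works unless $v$ is small. So we may assume that one of the three localities is small and another is large.

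At a given $v$, let $b=a$ if $|a|\leq1$ and $b=a^{-1}$ otherwise. For the first fraction, the quantity to be bounded by $\kappa^2|b|$ is $b/(1+b)$. For the second it is $b^2/(1+b+b^2)$ or $b(1+b)/(1+b+b^2)$. So the first works if $|1+b|\geq\kappa^{-1}$, and the second works if $|1+b+b^2|\geq\kappa^{-1}$. Both inequalities hold at small and at large $v$. At least one holds at every $v$, since $1=(1+b+b^2)-b(1+b)$.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $S$ be compact in the constructible topology and let $\Delta$ be a gauge. Suppose that every problem on at most four subsets of $S$ that satisfies \ref{thm:main}\condT{} and \ref{thm:main}\condI{} becomes solvable when the radii are multiplied by $\Delta$. Then $S$ is $\kappa^3\Delta$-Pr\"ufer.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:test}, the hypothesis applies to \eqref{eq:test} for every $a\in K^\times$.
\end{proof}

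\begin{remark}\label{rem:deduce}
Theorem \ref{thm:intro_val} is Theorem \ref{thm:main} with $\Delta=1$ on $S$, combined with Example \ref{ex:P}(1) and Lemma \ref{lem:pair}. It contains Theorem \ref{thm:Ershov}, where $u$ is trivial whenever $i\neq j$.

Next assume \ref{thm:ADF}\condU, or the weaker hypothesis \condU{} of \cite[Theorem 6.4]{ADF}. By Propositions \ref{prop:f} and \ref{prop:exc}, $S$ is $\delta^k$-Pr\"ufer, with $k=2$ in the first case. So under \condT, the problem \eqref{eq:A} is solvable provided that any two conditions with the smaller radii $t^{4nk}z_i$ have a common solution. By Lemma \ref{lem:two} this follows from \ref{thm:ADF}\condI, since $|t|_u=1$ there; note that $u$ is a valuation by \ref{ass:f}(iv). This proves Theorem \ref{thm:ADF} and \cite[Theorem 6.4]{ADF}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:main} works for arbitrary sets $S_i$ if \condT{} and \condI{} are replaced by the existence of the finite set $Y$ of Lemma \ref{lem:finite}, which is clearly necessary for solvability. The exponent $4n$ can be lowered to $O(\log n)$ by omitting a third of the sets at each step of the induction. We do not know whether it can always be made independent of $n$. For integral gauges, the next section gives much more.
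\end{remark}

\section{Removing the loss at the infinite localities}\label{sec:sharp}

If $S$ is Pr\"ufer, Theorem \ref{thm:main} loses nothing at the valuations and a constant factor at the infinite localities. We now reduce this factor to $1+\varepsilon$, and then to $1$ for strongly incomparable orderings.

Let $S$ be any set of localities and $H=H_S$. For infinite $v$ put
$$
 \|x\|_v=\inf\{r\in\Q_{>0}:|x|_v\leq r\}\in[0,\infty].
$$
Then $\|\cdot\|_v=|\lambda_v(\cdot)|$ for a place $\lambda_v:K\to\CC\cup\{\infty\}$, which is real if $v$ is an ordering. Let $M$ be the closure of $\{\|\cdot\|_v:v\in S\text{ infinite}\}$ in the compact Hausdorff space $[0,\infty]^K$. Its points are pseudo-absolute values in the sense of \cite{Sedillot}.

The places form a closed subset of $(\CC\cup\{\infty\})^K$. So for each $\mu\in M$ we can fix a place $\lambda_\mu$ in the closure of the $\lambda_v$ with $\mu=|\lambda_\mu|$. Every $h\in H$ gives a bounded function $\hat h:\mu\mapsto\lambda_\mu(h)$ on $M$. Its real part is continuous, since $2\operatorname{Re}\hat h(\mu)=\mu(h+1)^2-\mu(h)^2-1$. Let $\overline H$ be the ring of uniform limits of the functions $\hat h$, and consider the property
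\begin{enumerate}
\item[\condD] $H$ is a Pr\"ufer domain with quotient field $K$, and $\overline H$ contains every continuous function $M\to\R$.
\end{enumerate}
If $H$ is Pr\"ufer with quotient field $K$, then the valuation ring of $\lambda_\mu$ is the localization of $H$ at the prime $\{h:\mu(h)=0\}$. In particular, $\mu$ is then determined by its restriction to $H$.

For the set of all orderings, \condD{} is a standard property of the real holomorphy ring \cite{Becker}. The next lemma is an analogue of the theorem of Bade and Curtis on boundedly normal function algebras \cite{BC}.

\begin{lemma}\label{lem:PD}
If $S$ is Pr\"ufer, then \condD{} holds.
\end{lemma}

\begin{proof}
If $e$ splits $a$ up to an integral gauge, then $e$, $e/a$ and $(1-e)a$ lie in $H$. So Lemma \ref{lem:ring} gives the first half of \condD. Assume $M\neq\emptyset$, and let $C$ be the value of the gauge at the infinite localities. If $e$ splits $2^s$ with $s\geq1$, then $e/2\in H$ and $|1-\hat e|\leq2^{-s}C$. Hence $\frac12\in\overline H$, and so $\R\subseteq\overline H$.

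We claim that for disjoint closed sets $A,B\subseteq M$ there is a sequence in $H$ that is bounded by $C$ on $M$ and tends uniformly to $0$ on $A$ and to $1$ on $B$. We may assume that $A$ and $B$ are nonempty. If there are $b\in K^\times$ and $\theta\in(0,1)$ with $\mu(b)\leq\theta$ on $A$ and $\mu(b)\geq\theta^{-1}$ on $B$, then splittings of the powers of $b$ will do.

For $\mu\neq\mu'$ in $M$, inverting and rescaling by a rational number gives $b$ with $\mu(b)<1<\mu'(b)$. So the claim holds for small closed neighbourhoods of $\mu$ and $\mu'$. By compactness, finitely many operations $ee'$ and $1-(1-e)(1-e')$ on these bounded sequences yield $y\in H$ with $|\hat y|\leq\frac13$ on $A$ and $|1-\hat y|\leq\frac13$ on $B$. Now $b=y/(1-y)$ and $\theta=\frac12$ prove the claim.

Let $g:M\to[0,1]$ be continuous and $m\geq1$. For $j=1,\dots,m$ choose $e_j\in H$ with $|\hat e_j|\leq C$ such that $\hat e_j$ is within $1/m$ of $0$ where $g\leq(j-1)/m$, and within $1/m$ of $1$ where $g\geq j/m$. At each point at most one $j$ falls under neither case, so $|\sum_j\hat e_j-mg|\leq C+2$. Since $1/m\in\overline H$, letting $m\to\infty$ gives $g\in\overline H$.
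\end{proof}

\begin{lemma}\label{lem:tau}
If the complex absolute values in $S$ form a Zariski compact set, then \condD{} is equivalent to \ref{thm:intro_eps}\condU.
\end{lemma}

\begin{proof}
Given \condD, approximate the constant $\frac12$ to find $\tau$. Conversely, the substitution $\tau\mapsto2\tau(1-\tau)$ squares $1-2\tau$. Iterating it shows $\frac12\in\overline H$, so $\R\subseteq\overline H$. The functions $\operatorname{Re}\hat h$ separate the points of $M$, because $\mu(h)^2=2(\operatorname{Re}\hat h(\mu))^2-\operatorname{Re}\widehat{h^2}(\mu)$. By the Stone--Weierstrass theorem it remains to show that $\operatorname{Re}\hat h\in\overline H$ for $h\in H$.

Let $Z\subseteq\CC$ be the closure of the set of all $\lambda_v(h)$ and their conjugates, for complex $v\in S$. For $p\in\Q[X]$, these $v$ are covered by the Zariski open sets $\{|p(h)|_v\leq1\}$ and $\{|p(h)|_v\geq1+1/m\}$, $m\geq1$. By compactness, $|p|$ omits some interval $(1,1+1/m)$ on $Z$. If $\zeta'\notin\{\zeta,\bar\zeta\}$, then some $p\in\Q[X]$ has $|p(\zeta)|<1<|p(\zeta')|$. Hence the compact set $Z$ is totally disconnected.

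The values of $\hat h$ lie in $L=Z\cup[-r,r]$ for some $r$. This set has empty interior. Its complement is connected, because a zero-dimensional set does not disconnect an open half-plane \cite[Theorem IV 4]{HW}. By Mergelyan's theorem \cite[Theorem 20.5]{Rudin}, every continuous function on $L$ is therefore a uniform limit of polynomials. Since $L$ is stable under conjugation, for the function $\operatorname{Re}\zeta$ we may take polynomials with real coefficients. Thus $\operatorname{Re}\hat h\in\overline H$.
\end{proof}

An \emph{$\varepsilon$-solution} of \eqref{eq:A} is an $x\in K$ that satisfies all conditions at finite localities, and satisfies $|x-x_i|_v<(1+\varepsilon)|z_i|_v$ for all $i$ and all infinite $v\in S_i$. Put $r_S=3$ if $S$ contains a complex absolute value, and $r_S=2$ otherwise.

\begin{lemma}\label{lem:refine}
Assume \condD{} and let $S_1,\dots,S_n\subseteq S$. Suppose that any $r_S$ conditions of \eqref{eq:A} have a common solution in a fixed finite set $Y$. If there is an $\varepsilon$-solution for some rational $\varepsilon>0$, then there is one for every rational $\varepsilon>0$.
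\end{lemma}

\begin{proof}
Subdivide the $S_i$ into finitely many nonempty \emph{blocks}, again called $S_i$, with two properties. Each block consists only of finite or only of infinite localities, and each $y\in Y$ satisfies all or none of its conditions. Then any $r_S$ blocks have a common solution.

For a block of finite localities let $N_i=\{b\in K:|b|\prec_i|z_i|\text{ on }S_i\}$ and $M_i=\emptyset$. For any other block, let $N_i$ be the set of $b$ for which $|b/z_i|$ is bounded on $S_i$ by a natural number, and let $M_i$ be the closure of the image of $S_i$ in $M$. The $N_i$ are $H$-modules. Put $N=\bigcap_iN_i$ and $\rho_i(x)=(x-x_i)/z_i$.

Let $x_0$ be the given approximate solution, so that $x_0-x_i\in N_i$ for all $i$. Every element of $x_0+N$ satisfies the conditions at the finite localities. Moreover,
\begin{equation}\label{eq:block}
 \text{if $y$ solves the block $S_i$, then $y-x_0\in N_i$ and $\mu(\rho_i(y))\leq1$ for all $\mu\in M_i$.}
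\end{equation}
Fix a rational $\varepsilon>0$.

\emph{Local step.} Let $\mu\in M$ and $J=\{i:\mu\in M_i\}$. We find $b\in N$ with $\mu(\rho_i(x_0+b))<1+\varepsilon$ for all $i\in J$. Let $V$ be the valuation ring of $\lambda=\lambda_\mu$. It is a localization of $H$, and the $V$-submodules of $K$ form a chain. Hence
$$
 NV=\bigcap_iN_iV=N_lV\quad\text{for some }l.
$$
For $i\in J$ we have $NV\subseteq N_iV=z_iV$. Let $J_0$ be the set of $i\in J$ for which equality holds.

If $i\in J\setminus J_0$, then $\lambda$ vanishes on $z_i^{-1}NV$. Let $y$ solve the blocks $S_i$ and $S_l$. Then $y-x_0\in NV$ by \eqref{eq:block}, so $\mu(\rho_i(x_0+b))=\mu(\rho_i(y))\leq1$ for every $b\in N$. If $J_0=\emptyset$ we can therefore take $b=0$.

Otherwise $NV=zV$ for some nonzero $z\in N$. The closure $\mathbb F$ of $\lambda(H)$ contains $\R$ by \condD. So it is $\R$ or $\CC$, and it contains $\lambda(V)$. If $r_S=2$ then $\mathbb F=\R$. For $i\in J_0$ consider the convex set
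$$
 D_i=\{\zeta\in\mathbb F:|\lambda(\rho_i(x_0))+\zeta\lambda(z/z_i)|\leq1\}.
$$
If $y$ solves the block $S_i$, then $\lambda((y-x_0)/z)\in D_i$ by \eqref{eq:block}. So any $r_S$ of the $D_i$ meet, and by Helly's theorem on convex sets in the line or plane they have a common point $\zeta$. Take $b=hz$ with $h\in H$ and $\lambda(h)$ close to $\zeta$.

\emph{Patching.} As the $M_i$ are closed, the element $b$ found for $\mu$ also works on an open neighbourhood of $\mu$. Cover $M$ by finitely many of these neighbourhoods, with corresponding elements $b_k\in N$. Let $(g_k)$ be a subordinate partition of unity. Choose $h_k\in H$ with $\hat h_k$ uniformly close to $g_k$, and put $x=x_0+\sum_kh_kb_k\in x_0+N$. For $\mu\in M_i$,
$$
 \lambda_\mu(\rho_i(x))=\sum_kg_k(\mu)\lambda_\mu(\rho_i(x_0+b_k))+\sum_k\big(\hat h_k(\mu)-g_k(\mu)\big)\lambda_\mu(b_k/z_i).
$$
The first sum has modulus at most $1+\varepsilon$. Since $b_k/z_i$ is bounded on $M_i$, we can choose the $h_k$ so that the second has modulus at most $\varepsilon$ for all $i$ and $\mu\in M_i$. Then $x$ is a $3\varepsilon$-solution.
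\end{proof}

\begin{theorem}\label{thm:sharp}
For a set $S$ of localities, consider the following statements.
\begin{enumerate}
\item $S$ is Pr\"ufer.
\item $S$ satisfies \condD.
\item Every problem on subsets of $S$ that satisfies \condT, and in which any $r_S$ conditions have a common solution, has an $\varepsilon$-solution for every rational $\varepsilon>0$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)$. If $S$ is compact in the constructible topology, all three are equivalent.
\end{theorem}

\begin{proof}
Lemma \ref{lem:PD} gives $(1)\Rightarrow(2)$. Assume (2) and let $a\in K^\times$. The element $e$ of Lemma \ref{lem:ring} is an $\varepsilon$-solution of \eqref{eq:test} for some large $\varepsilon$. By Lemmas \ref{lem:test} and \ref{lem:refine} there is a $1$-solution, and this splits $a$ up to the integral gauge $\kappa^4$. So $(2)\Rightarrow(1)$.

Assume (1) and (2), and consider a problem as in (3). Theorem \ref{thm:main} provides an $\varepsilon$-solution for some $\varepsilon$. Lemmas \ref{lem:finite} and \ref{lem:refine} then provide one for every $\varepsilon$. Finally, if $S$ is compact in the constructible topology, then (3) applies to \eqref{eq:test} by Lemma \ref{lem:test}, and yields (1).
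\end{proof}

\begin{theorem}\label{thm:exact}
Let $S_1,\dots,S_n$ be sets of valuations and orderings, with union $S$.
\begin{enumerate}
\item[\condU] Suppose that $S$ is Pr\"ufer.
\item[\condT] Suppose that each $S_i$ is compact in the constructible topology.
\item[\condI] Suppose that distinct orderings in $S$ are strongly incomparable, and that for all $v,w\in S$ the conditions at $v$ and $w$ have a common solution.
\end{enumerate}
Then \eqref{eq:A} is solvable.
\end{theorem}

\begin{proof}
We use the constructible topology. Let $C_v$ be the set of elements satisfying all conditions at $v$. It is a coset of an $\OO_v$-module if $v$ is a valuation, and convex if $v$ is an ordering. Call $P\subseteq S$ \emph{solvable} if $\bigcap_{v\in P}C_v\neq\emptyset$.

Since the $S_i$ are closed in $S$, each set $\{v\in S:y\in C_v\}$ is open. So $S\times S$ is covered by finitely many sets $U\times U$ with $U$ clopen and solvable. The atoms of the Boolean algebra generated by these $U$ partition $S$ into clopen sets, any two of which have solvable union. By induction on the number of atoms in a union, it suffices to prove the following: if $P_1,P_2,P_3$ are disjoint clopen sets with solvable pairwise unions, then $P=P_1\cup P_2\cup P_3$ is solvable.

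Let $y_j$ be a solution on $P\setminus P_j$. We may assume that the $y_j$ are distinct. For $v\in P_l$, choose a pair among $y_1,y_2,y_3$ whose difference $d_v$ has minimal absolute value at $v$. This pair meets $\{y_j:j\neq l\}\subseteq C_v$. Write the latter set as $\{p_v,q_v\}$ with $p_v$ in the chosen pair.

If $v$ is a valuation, put $c_v=p_v$; then $c_v+d_v\OO_v\subseteq C_v$. If $v$ is an ordering, replace $d_v$ by $-d_v$ if necessary so that it has the sign of $q_v-p_v$, and put $c_v=p_v+d_v/2$. Then $c_v+\frac12d_v\OO_v$ lies between $p_v$ and $q_v$, hence in $C_v$.

These choices depend only on finitely many comparisons and signs. So we may partition $P$ into $m$ clopen sets on which $c_v$, $d_v$ and the type of $v$ are constant. Let $C$ be the value at orderings of an integral gauge for \condU. Consider the problem
$$
 |x-c_v|_v\leq|d_v|_v\ \text{ for valuations }v\in P,\qquad|x-c_v|_v\leq\tfrac12C^{-4m}|d_v|_v\ \text{ for orderings }v\in P.
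$$
Let $v\neq w$ be in $P$ and $u=v\vee w$. The pairs chosen for $v$ and $w$ both have minimal difference at $u$, and they meet. Hence $|p_v-p_w|_u\leq|d_v|_u=|d_w|_u$. If $v$ or $w$ is an ordering, then $u$ is trivial on $\Q$. So in every case both radii have the same absolute value at $u$, and it is at least $|c_v-c_w|_u$. Since $v$ and $w$ are comparable or strongly incomparable, Lemma \ref{lem:two} gives a common solution of the two conditions. Theorem \ref{thm:main} now yields an element of $\bigcap_{v\in P}C_v$.
\end{proof}

\begin{remark}
Theorems \ref{thm:intro_eps} and \ref{thm:intro_exact} follow from Theorems \ref{thm:sharp} and \ref{thm:exact} by Lemma \ref{lem:tau}. If $S$ is compact in the constructible topology, then the conclusion of any of Theorems \ref{thm:intro_val}--\ref{thm:intro_exact}, applied to the problems \eqref{eq:test}, shows that $S$ is Pr\"ufer. By Lemmas \ref{lem:PD} and \ref{lem:tau}, the hypothesis \condU{} of these theorems is therefore necessary.
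\end{remark}

\section{Applications and counterexamples}\label{sec:ex}

\subsection{Strong approximation}
Let $K$ be a global field and let $S$ consist of all places but one. As explained in \cite[Section 5.4]{ADF}, Assumption \ref{ass:f} fails for $S$, since it requires a set of places of positive density to be omitted.

However, \ref{thm:intro_eps}\condU{} holds. The ring $H_S$ is a Dedekind domain with quotient field $K$. If $S$ contains infinite places, Dirichlet's unit theorem gives a unit $\eta$ of $H_S$ with $|\eta|_v<1$ at all of them. A suitable high power $\eta^s$ is congruent to $1$ modulo $2H_S$, and we take $\tau=(1+\eta^s)/2$. Every set of places is Zariski compact, and conditions at distinct places have common solutions by weak approximation. So Theorem \ref{thm:intro_eps} contains the full strong approximation theorem.

\subsection{The factor $\Delta$}
Some loss in Theorem \ref{thm:main} is unavoidable, even for valuations and under Assumption \ref{ass:f}.

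\begin{example}\label{ex:loss}
Let $K=k(T,\pi)$ be a rational function field. Let $S$ be the set of valuations that are trivial on $k$ and refine the $\pi$-adic valuation $u$. It is compact in the constructible topology. For $v\in S$ the value of $\pi$ is not a square in the value group, so Assumption \ref{ass:f} holds with $f=X^2-\pi$ and $t=\pi$. But $H_S=k+\MM_u$ is local and contains neither $T$ nor $T^{-1}$, so it is not Pr\"ufer. The problem \eqref{eq:test} for $a=T$ has no solution: its residue in $k(T)$ would be a constant that takes the value $0$ at $T=0$ and the value $1$ at $T=\infty$.
\end{example}

\subsection{Orderings with a common real place}
We show that one cannot take $\varepsilon=0$ in Theorem \ref{thm:intro_eps}, and that no criterion in terms of finite sets of conditions holds for arbitrary orderings.

\begin{example}\label{ex:fan}
Let $K=\Q(T_1,T_2,\dots)$ and order the exponents of monomials lexicographically. For $\sigma\in\{\pm1\}^{\mathbb N}$, let $v_\sigma$ be the ordering in which a polynomial with lowest term $c\prod_jT_j^{\gamma_j}$ has the sign of $c\prod_j\sigma_j^{\gamma_j}$. All $T_j$ are infinitesimal for $v_\sigma$, and $\sigma\mapsto v_\sigma$ is continuous for the constructible topology.

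Let $S_1$ consist of the $v_\sigma$ for which at most one $\sigma_j$ is $-1$, and let $S_2=\{v_{(-1,-1,\dots)}\}$. Both sets are compact, and their union is Pr\"ufer. Consider the problem
$$
 |x-1|<1\text{ on }S_1,\qquad|x+1|<1\text{ on }S_2.
$$
Any finite number of its conditions are solved by $T_j$ for large $j$. But if $x$ is positive on all of $S_1$, then the quotient of the lowest terms of its numerator and denominator has a positive coefficient and even exponents. So $x$ is positive on $S_2$ as well, and there is no solution.
\end{example}

\subsection{Complex absolute values}
In Theorem \ref{thm:intro_eps}, Zariski compactness of the set of complex absolute values cannot be omitted, even if all localities are pairwise independent. Thus \condD{} is in general stronger than \ref{thm:intro_eps}\condU. The construction adapts the hulls without analytic structure of Stolzenberg \cite{Stolzenberg} and Dales--Feinstein \cite{DF}.

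\begin{example}\label{ex:hull}
Let $K=\Q(X,Y)$, let $B$ be the closed unit ball of $\CC^2$, and let $P$ be an interior point with algebraically independent coordinates. Enumerate the nonzero elements of $\Q[X,Y]$ as $p_1,p_2,\dots$ and put $m_j=\max_B|p_j|$. Choose rational numbers $a_j>0$ with $\sum_ja_j\log(m_j/|p_j(P)|)\leq1$. The sets
$$
 Z_s=\Big\{\zeta\in B:\sum_{j\leq s}a_j\log(m_j/|p_j(\zeta)|)\leq1\Big\}
$$
are compact and decreasing, and $p_j$ has no zero on $Z_s$ for $j\leq s$. Let $Z=\partial B\cap\bigcap_sZ_s$.

We claim that for each $x\in K$ there is $\zeta\in Z$ with $|x(\zeta)|\geq|x(P)|$. Let $q_s=\prod_{j\leq s}p_j^{ka_j}$, where $k$ is a common denominator of $a_1,\dots,a_s$. The algebraic set $W_s=\{q_s=q_s(P)\}$ has positive dimension at $P$, and $W_s\cap B\subseteq Z_s$. For large $s$ the function $x$ is holomorphic near $Z_s$. The maximum principle on $W_s$ then gives $\zeta_s\in Z_s\cap\partial B$ with $|x(\zeta_s)|\geq|x(P)|$. Any accumulation point of the $\zeta_s$ proves the claim.

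Evaluation at $\zeta\in Z\cup\{P\}$ embeds $K$ into $\CC$ and so defines an archimedean absolute value $v_\zeta$. The sets $S_1=\{v_\zeta:\zeta\in Z\}$ and $S_2=\{v_P\}$ are disjoint, since neither $P$ nor its conjugate lies on $\partial B$. They are compact in the Hochster dual of the Zariski topology, for which $\zeta\mapsto v_\zeta$ is continuous. Every $x\in K$ is bounded on $Z$, so $H_S=K$ and \ref{thm:intro_eps}\condU{} holds with $\tau=\frac12$. Consider the problem
$$
 |x|<\tfrac14\text{ on }S_1,\qquad|x-1|<\tfrac14\text{ on }S_2.
$$
By the Artin--Whaples theorem, any finite number of its conditions have a common solution. By the claim, it has no $1$-solution.
\end{example}

\begin{thebibliography}{99}

\bibitem{ADF} S.~Anscombe, P.~Dittmann and A.~Fehm. Approximation theorems for spaces of localities. \emph{Math. Z.} 296 (2020), 1471--1499. arXiv:1901.02632.

\bibitem{AW} E.~Artin and G.~Whaples. Axiomatic characterization of fields by the product formula for valuations. \emph{Bull. Amer. Math. Soc.} 51 (1945), 469--492.

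\bibitem{BC} W.~G. Bade and P.~C. Curtis, Jr. Embedding theorems for commutative Banach algebras. \emph{Pacific J. Math.} 18 (1966), 391--409.

\bibitem{BP} K.~A. Baker and A.~F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Math. Z.} 143 (1975), 165--174.

\bibitem{Becker} E.~Becker. Valuations and real places in the theory of formally real fields. In \emph{G\'eom\'etrie alg\'ebrique r\'eelle et formes quadratiques}, Lecture Notes in Math. 959, Springer, 1982, 1--40.

\bibitem{Brown} R.~Brown. An approximation theorem for extended prime spots. \emph{Canad. J. Math.} 24 (1972), 167--184.

\bibitem{DF} H.~G. Dales and J.~F. Feinstein. Banach function algebras with dense invertible group. \emph{Proc. Amer. Math. Soc.} 136 (2008), 1295--1304.

\bibitem{Ershov} Yu.~L. Ershov. \emph{Multi-Valued Fields}. Kluwer, 2001.

\bibitem{Graeter} J.~Gr\"ater. Der allgemeine Approximationssatz f\"ur Manisbewertungen. \emph{Monatsh. Math.} 93 (1982), 277--288.

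\bibitem{HW} W.~Hurewicz and H.~Wallman. \emph{Dimension Theory}. Princeton University Press, 1941.

\bibitem{Olberding} B.~Olberding. On the geometry of Pr\"ufer intersections of valuation rings. arXiv:1408.5361.

\bibitem{Ribenboim} P.~Ribenboim. Le th\'eor\`eme d'approximation pour les valuations de Krull. \emph{Math. Z.} 68 (1957), 1--18.

\bibitem{Roquette} P.~Roquette. Principal ideal theorems for holomorphy rings in fields. \emph{J. Reine Angew. Math.} 262/263 (1973), 361--374.

\bibitem{Rudin} W.~Rudin. \emph{Real and Complex Analysis}. Third edition, McGraw-Hill, 1987.

\bibitem{Sedillot} A.~S\'edillot. Pseudo-absolute values: foundations. arXiv:2411.03905.

\bibitem{Stolzenberg} G.~Stolzenberg. A hull with no analytic structure. \emph{J. Math. Mech.} 12 (1963), 103--111.

\end{thebibliography}

\end{document}
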